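\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}

\begin{document}
\sloppy

\title[Sharp bound for time-frequency localization on two arbitrary sets]{Sharp bound for the norm of the time-frequency localization operator on two arbitrary sets with $|T||\Omega|\le 3/2$}
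\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for arbitrary measurable sets $T,\Omega\subset\R$ with $0<|T||\Omega|\le\frac32$ the norm of the time-frequency localization operator is at most its value for two intervals of the same measures, with equality only for intervals. This gives the optimal form of the Donoho--Stark and Amrein--Berthier--Nazarov inequalities in this range. Previously the bound was known when one of the sets is an interval. The proof is based on a function of two complex variables with positive real part and on interpolation at the zeros of the prolate spheroidal wave function.
\end{abstract}
\maketitle

\section{Introduction}

We normalize the Fourier transform by
$$\F f(\xi)=\hat f(\xi)=\int_\R f(x)e^{-2\pi i x\xi}dx.$$
Given measurable sets $T,\Omega\subset\R$, let $P_T$ be the multiplication by $\chi_T$, let $Q_\Omega=\F^{-1}P_\Omega\F$, and let $PW_\Omega\subset L^2(\R)$ be the range of $Q_\Omega$. When both sets have finite measure, the time-frequency localization operator $S_{T,\Omega}=P_TQ_\Omega P_T$ is compact and non-negative, and its largest eigenvalue is
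$$\lambda_1(T,\Omega)=\|P_\Omega\F P_T\|^2=\max\left\{\int_T|h|^2 : h\in PW_\Omega,\ \|h\|_2=1\right\}.$$
This quantity is symmetric in $T$ and $\Omega$. For two intervals it depends only on $c=|T||\Omega|$, and we denote it by $\lambda_1(c)$. The case of intervals has been studied since the work of Slepian, Landau and Pollak \cite{SP,LP}, and by now the eigenvalues close to $1$ are well understood there, see the papers of Kulikov \cite{Kul,Kul2} and the references in them.

The subject of this paper is the basic quantitative question behind the uncertainty principle: how large can $\lambda_1(T,\Omega)$ be if we know nothing about the sets except for the number $c=|T||\Omega|$? Benedicks \cite{Ben} and Amrein and Berthier \cite{AB} showed that $\lambda_1(T,\Omega)<1$, and Nazarov \cite{Naz} proved that $\lambda_1(T,\Omega)\le 1-Ae^{-Bc}$ with absolute, but not sharp, constants $A,B>0$. For small $c$ there is the inequality $\lambda_1(T,\Omega)\le c$ of Donoho and Stark \cite{DS}. Combining H\"older's inequality with the sharp Hausdorff--Young inequality \cite{Bec}, one improves it to
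\begin{equation}\label{beckner}
\lambda_1(T,\Omega)\le\inf_{1<p\le2}\frac{p^{1/p}}{(p')^{1/p'}}\,c^{2/p-1},\qquad \frac1p+\frac1{p'}=1,
\end{equation}
which is less than $1$ precisely for $c<\frac e2=1.35\ldots$; see \cite{BCO} for related improvements.

The exact answer is known when one of the sets is an interval. It was conjectured by Donoho and Stark \cite{DS}, proved by them for $c\le0.8$ \cite{DS2} and by Baeza-Guasch for $c\le1$ \cite{Bae}, and recently established in full by Abreu and Speckbacher (a stability version is due to Zelent \cite{Zel}).

\begin{theorem}[{\cite[Theorem 1.1]{AS}}]\label{AS thm}
If $\Omega$ is a bounded interval and $T$ has finite positive measure, then $\lambda_1(T,\Omega)\le\lambda_1(|T||\Omega|)$.
\end{theorem}

One might hope to treat two arbitrary sets by replacing them with intervals one after the other, but the first replacement can destroy the concentration. Indeed, let $T_N=\bigcup_{j=0}^{N-1}[j,j+\frac1{10N}]$. For $x,\xi\in T_N$ we have $x\xi\in\Z+[0,0.21]$, so $\lambda_1(T_N,T_N)\ge0.6|T_N|^2$ for every $N$. On the other hand, $\lambda_1(T_N,J)\le\frac1{10N}$ for an interval $J$ with $|J|=|T_N|$, by the sampling theorem. Thus two rough sets can resonate with each other, and they have to be handled together. We are not aware of any $c>0$ for which the supremum of $\lambda_1(T,\Omega)$ over all pairs of sets was known. Our main result finds it for all $c\le\frac32$.

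\begin{theorem}\label{main}
Let $T,\Omega\subset\R$ be measurable sets with $0<|T||\Omega|\le\frac32$. Then
$$\lambda_1(T,\Omega)\le\lambda_1(|T||\Omega|).$$
Equality holds if and only if both $T$ and $\Omega$ are intervals up to sets of measure zero.
\end{theorem}

The range of the theorem contains all $c$ for which the Donoho--Stark inequality or \eqref{beckner} gives any information. Since $\lambda_1(\frac32)\approx0.93$, it determines the smallest possible value of $|T||\Omega|$ for every level of concentration up to about $93\%$. For comparison, at $c=1$ the two bounds just mentioned give $1$ and approximately $0.86$, while the sharp value is $\lambda_1(1)\approx0.78$.

The angle between the ranges of $P_T$ and $Q_\Omega$ is $\arccos\sqrt{\lambda_1(T,\Omega)}$, and $\|P_T+Q_\Omega\|=1+\sqrt{\lambda_1(T,\Omega)}$. Hence Theorem \ref{main} and the triangle inequality for angles give the following uncertainty principle.

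\begin{corollary}\label{cor}
Let $0<c=|T||\Omega|\le\frac32$ and $\|f\|_2=1$. Put $\alpha=\|f\|_{L^2(\R\setminus T)}$ and $\beta=\|\hat f\|_{L^2(\R\setminus\Omega)}$. Then
$$\arcsin\alpha+\arcsin\beta\ge\arccos\sqrt{\lambda_1(c)},\qquad \alpha^2+\beta^2\ge1-\sqrt{\lambda_1(c)}.$$
\end{corollary}

For intervals these are the inequalities of Landau and Pollak \cite{LP}, and both are attained. In particular, $(1-\sqrt{\lambda_1(c)})^{-1}$ is the best constant in Nazarov's inequality for $c\le\frac32$.

We expect Theorem \ref{main} to be true for all $c$, but we have not proved this. The restriction enters only through Lemma \ref{positivity} below. That lemma is false for $2<c<4$, so the whole range would require an additional idea.

Let us describe the proof. We start with a measure-preserving map $\phi$ of $\R$ which extends analytically to the upper half-plane and takes $T$ to an interval $I$. Such maps go back to Boole \cite{Boo} and to Stein and Weiss \cite{SW}; the version for the circle is \cite[Theorem 7.2]{CGRT}. Compressing the resolvent of $\phi$ to $PW_\Omega$ gives a Volterra operator, whose powers are controlled by the measure of $\Omega$ alone. Unless $\Omega$ is an interval, this compression is no longer a resolvent. Following the theory of generalized resolvents \cite{Str}, we view it as the resolvent of an operator which itself depends on the spectral parameter, and we give this second dependence its own variable. The outcome is a holomorphic function $U(z,w)$ with positive real part. In the variable $z$ it is band-limited, as if $\Omega$ were an interval of length $|\Omega|$. The geometry of the sets survives only in the dependence on $w$, and the concentration on $T$ is the integral of $\re U$ over the diagonal of $I\times I$. We then interpolate $U$ in $z$ at the zeros of the prolate spheroidal wave function and show that the dependence on $w$ can only decrease this integral.

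The paper is organized as follows. Section 2 contains the facts about the prolate spheroidal wave function that we need and the statement of Lemma \ref{positivity}. The function $U$ is constructed in Section 3, and Theorem \ref{main} is proved in Section 4. The last section is devoted to Lemma \ref{positivity}.

\section{Prolate spheroidal wave function}

By dilation we may assume that $|T|=2$. From now on we put
$$I=(-1,1),\qquad b=|\Omega|,\qquad c=2b,\qquad k=\pi b,\qquad \lambda=\lambda_1(c),$$
so that $c\le\frac32$ means $k\le k_0:=\frac{3\pi}4$. We write $PW$ for $PW_{[-b/2,b/2]}$, the space of entire functions of exponential type at most $k$ which are square integrable on $\R$, and $\Cm_+$ for the upper half-plane.

The following facts can be found in \cite{SP}. The Hermitian form
$$q(f,g)=\lambda\int_\R f\bar g-\int_I f\bar g$$
is non-negative on $PW$ and its kernel is spanned by one function $\psi$. This function is real, even and positive on $[-1,1]$, and we normalize it by $\psi(0)=1$. With $\mu=\int_I\psi$ it satisfies, for all $z\in\Cm$,
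\begin{gather}
\int_I\psi(t)\frac{\sin k(z-t)}{\pi(z-t)}dt=\lambda\psi(z),\qquad \int_I\psi(t)e^{ikzt}dt=\mu\psi(z),\label{integral eq}\\
\big((1-z^2)\psi'\big)'+(\chi-k^2z^2)\psi=0.\label{ode}
\end{gather}
Here $\chi>0$ is the lowest eigenvalue of the form $\int_I\big((1-x^2)|f'|^2+k^2x^2|f|^2\big)dx$ on $L^2(I)$. Testing with $f=1$ gives $\chi\le k^2/3$.

Let $Z$ be the zero set of $\psi$. It is real, since for a non-real zero $z_0$ the function $\psi(z)\frac{z-\bar z_0}{z-z_0}$ would also lie in the kernel of $q$. The zeros are simple by \eqref{ode}. Integration by parts in \eqref{integral eq} gives, as $|z|\to\infty$,
\begin{equation}\label{asymp}
\mu\psi(z)=2\psi(1)\frac{\sin kz}{kz}+O\Big(\frac{e^{k|\im z|}}{|z|^2}\Big),\qquad \mu\psi'(z)=2\psi(1)\frac{\cos kz}{z}+O\Big(\frac{e^{k|\im z|}}{|z|^2}\Big).
\end{equation}
Thus $Z$ is uniformly separated and $|\psi'(\zeta)|\asymp|\zeta|^{-1}$ on $Z$. For $\zeta\in Z$ we put
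$$\ell_\zeta(x)=\frac{\psi(x)}{(x-\zeta)\psi'(\zeta)},\qquad L_\zeta(x)=e^{ik(x-\zeta)}\ell_\zeta(x).$$
By \eqref{asymp}, $\ell_\zeta\in PW\cap L^1(\R)$, and $|\ell_\zeta(x)|\le C(|\psi(x)|+(1+|x-\zeta|)^{-1})$ on $\R$ with $C$ independent of $\zeta$. So the functions $\ell_\zeta$ are bounded in $L^2(\R)$ and in $L^\infty(\R)$.

\begin{lemma}\label{interpolation}
If $g\in PW\cap L^1(\R)$, then $\sum_{\zeta\in Z}|g(\zeta)|<\infty$ and $g=\sum_{\zeta\in Z}g(\zeta)\ell_\zeta$. In particular, the span of the functions $\ell_\zeta$ is dense in $PW$.
\end{lemma}
\begin{proof}
The first claim is the Plancherel--P\'olya inequality \cite[Section 6.7]{Boa}. So the series converges in $PW$, and the difference $g_1$ between $g$ and its sum vanishes on $Z$. By \eqref{asymp} the entire function $g_1/\psi$ is $O(|z|)$ on the circles $|z|=(n+\frac12)\pi/k$, so it is affine. Since $x\psi(x)\notin L^2(\R)$, it is constant. This constant equals
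$$\frac{g(iy)}{\psi(iy)}-\sum_{\zeta\in Z}\frac{g(\zeta)}{(iy-\zeta)\psi'(\zeta)}$$
for every $y>0$. Let $y\to\infty$. The sum tends to $0$ by dominated convergence. The function $\hat g$ is continuous and vanishes at $-b/2$, so $g(iy)=o(e^{ky}/y)$ and the first term tends to $0$ as well.
\end{proof}

Put $\rho_\zeta=q(\ell_\zeta,\ell_\zeta)$. This number is positive because $\ell_\zeta$ is not a multiple of $\psi$.

\begin{lemma}\label{quadrature}
We have $\int_IL_\zeta=-\rho_\zeta$ for all $\zeta\in Z$. If $u\in L^1(\R)$ is a non-negative entire function of exponential type at most $2k$, then
\begin{equation}\label{quad eq}
\int_Iu+\sum_{\zeta\in Z}\rho_\zeta u(\zeta)\le\lambda\int_\R u.
\end{equation}
Moreover, $\int_Iu=\lambda\int_\R u$ only if $u$ is a multiple of $\psi^2$.
\end{lemma}
\begin{proof}
Let $g$ be an entire function of exponential type at most $k$ which is bounded on $\R$. Then $(g-g(\zeta)\ell_\zeta)\ell_\zeta=\psi g_1$, where $g_1=\frac{g-g(\zeta)\ell_\zeta}{(x-\zeta)\psi'(\zeta)}\in PW$. Since $q(g_1,\psi)=0$, we get
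$$\lambda\int_\R g\ell_\zeta-\int_Ig\ell_\zeta=\rho_\zeta g(\zeta).$$
Take $g=e^{ik(x-\zeta)}$. The function $\hat\ell_\zeta$ is continuous and vanishes at $-b/2$, so $\int_\R L_\zeta=0$, and the first claim follows.

For $g\in PW$ the same identity says that $q(g,\ell_\zeta)=\rho_\zeta g(\zeta)$. In particular the functions $\ell_\zeta$ are $q$-orthogonal, and Bessel's inequality gives $q(g,g)\ge\sum\rho_\zeta|g(\zeta)|^2$. It remains to recall that $u=|g|^2$ on $\R$ for some $g\in PW$ by the Fej\'er--Riesz--Akhiezer theorem \cite[Section 7.5]{Boa}.
\end{proof}

The key property of $\psi$ concerns the Cauchy transforms
$$K_\zeta(z)=\int_I\frac{L_\zeta(x)}{x-z}dx,\qquad \im z<0.$$
They extend continuously to $\R\setminus\{-1,1\}$, and $K_\zeta(y)$ for real $y$ will always mean the limit from below.

\begin{lemma}\label{positivity}
Let $k\le k_0$ and $\zeta\in Z$. Then $\im K_\zeta(y)>0$ for all $y\in\R\setminus\{-1,1\}$, and $\im K_\zeta(z)\ge0$ for $\im z<0$.
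\end{lemma}

We postpone its proof to Section 5.

\section{Construction of the function $U$}

In this section $T$ and $\Omega$ are arbitrary sets with $|T|=2$ and $|\Omega|=b$, and there is no restriction on $b$. We use standard facts on boundary values of analytic functions, for which see \cite{Gar}. We also use the following form of the Herglotz theorem. If $G$ is holomorphic in $\Cm_+$, $\re G\ge0$ and $yG(iy)$ is bounded as $y\to\infty$, then $G(z)=\frac i\pi\int\frac{d\sigma(x)}{z-x}$ for a positive measure $\sigma$ of total mass $\lim_{y\to\infty}\pi yG(iy)$.

For $z\in\Cm_+$ put
$$H(z)=\int_T\frac{dt}{t-z},\qquad \phi(z)=\frac{1+e^{H(z)}}{1-e^{H(z)}}.$$
Since $0<\im H<\pi$, the function $\phi$ maps $\Cm_+$ into itself. Since $yH(iy)\to2i$, we have $\phi(iy)\sim iy$ as $y\to\infty$. Almost everywhere on $\R$ the function $H$ has a finite non-zero boundary value with imaginary part $\pi\chi_T$. Therefore $\phi$ is real almost everywhere on $\R$, and up to null sets
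\begin{equation}\label{boole}
|\phi|<1\text{ on }T,\qquad |\phi|>1\text{ on }\R\setminus T.
\end{equation}

For $w\in\Cm_+$ and $x\in\R$ let
$$m_w(x)=\frac1{\phi(x)-w},\qquad p_w(x)=\frac1\pi\im m_w(x)=\frac{\im w}{\pi|\phi(x)-w|^2}.$$
The function $G(z)=\frac i\pi(\phi(z)-\bar w)^{-1}$ is bounded in $\Cm_+$, has positive real part with boundary values $p_w$, and $\pi yG(iy)\to1$. Hence $\int_\R p_w=1$ and
$$\frac1{\phi(z)-\bar w}=\int_\R\frac{p_w(x)}{z-x}dx=-2\pi i\int_0^\infty\hat p_w(\tau)e^{2\pi i\tau z}d\tau.$$
The equality $\int_\R p_w=1$ says that the image of the Lebesgue measure under $\phi$ has Poisson integral identically $1$, so $\phi$ preserves the Lebesgue measure. Passing to the boundary in the last formula and conjugating, we get
\begin{equation}\label{triangular}
\hat m_w=2\pi i\,\hat p_w\,\chi_{(-\infty,0)},\qquad |\hat m_w|\le2\pi.
\end{equation}

\begin{proposition}\label{construction}
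Let $h\in PW_\Omega$, $\|h\|_2=1$. There is a holomorphic function $U$ on $\Cm\times\Cm_+$ with the following properties.
\begin{enumerate}[(i)]
\item For every $w\in\Cm_+$ the function $u_w(x)=\re U(x,w)$ is non-negative on $\R$, satisfies $\int_\R u_w\le1$, has spectrum in $[-b,b]$, and
$$U(z,w)=2\int_0^b\hat u_w(\tau)e^{2\pi i\tau z}d\tau.$$
\item For $w\in\Cm_+$ we have $U(w,w)=\frac i\pi\int_\R\frac{|h(x)|^2}{w-\phi(x)}dx$, and
$$\lim_{\eta\to0+}\int_I\re U(x,x+i\eta)dx=\int_T|h|^2.$$
\item If $\re U(\zeta,w)=0$ for some $\zeta\in\R$ and $w\in\Cm_+$, then $\frac h{\phi-\zeta}\in PW_\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the operator $F_wg=Q_\Omega(m_wg)$ on $PW_\Omega$. It depends holomorphically on $w$. By \eqref{triangular}, on the Fourier side it is an integral operator on $L^2(\Omega)$ whose kernel $\hat m_w(\xi-\xi')$ is bounded by $2\pi$ and vanishes for $\xi>\xi'$. The set of increasing $n$-tuples of points of $\Omega$ has measure $b^n/n!$, whatever the set $\Omega$ is. So the kernel of $F_w^{n+1}$ is bounded by $(2\pi)^{n+1}b^n/n!$, and
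$$\|F_w^{n+1}\|\le\frac{(2k)^{n+1}}{n!}.$$
Therefore $\Id+(w-z)F_w$ is invertible for all $z\in\Cm$, and we can define
$$U(z,w)=\frac1{\pi i}\big\langle F_w(\Id+(w-z)F_w)^{-1}h,h\big\rangle=\frac1{\pi i}\sum_{n=0}^\infty(z-w)^n\langle F_w^{n+1}h,h\rangle.$$
This function is holomorphic on $\Cm\times\Cm_+$ and $|U(z,w)|\le\frac{2k}\pi e^{2k|z-w|}$.

We begin with (i). Put $g=(\Id+(w-z)F_w)^{-1}h$ and $v=F_wg$, so that $h=g+(w-z)v$. Then
$$\pi iU(z,w)=\langle v,h\rangle=\langle m_wg,g\rangle+\overline{(w-z)}\,\|v\|^2.$$
We have $\im m_w=\im w\,|m_w|^2$ and $\|m_wg\|^2=\|v\|^2+\|(\Id-Q_\Omega)(m_wg)\|^2$. Taking imaginary parts, we obtain
\begin{equation}\label{energy}
\pi\re U(z,w)=\im z\,\|v\|^2+\im w\,\|(\Id-Q_\Omega)(m_wg)\|^2.
\end{equation}
So $\re U(z,w)\ge0$ for $\im z\ge0$. For $z\in\Cm_+$ we also get $\im z\,\|v\|^2\le|\langle v,h\rangle|\le\|v\|$, whence $\pi|U(z,w)|\le\|v\|\le1/\im z$. By the Herglotz theorem and the continuity of $U$ up to the real line, $\int_\R u_w\le1$ and
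$$U(z,w)=\frac i\pi\int_\R\frac{u_w(x)}{z-x}dx=2\int_0^\infty\hat u_w(\tau)e^{2\pi i\tau z}d\tau,\qquad z\in\Cm_+.$$
The function $u_w$ is the restriction to $\R$ of the entire function $\frac12\big(U(z,w)+\overline{U(\bar z,w)}\big)$, which has exponential type at most $2k=2\pi b$. So its spectrum lies in $[-b,b]$, and (i) is proved.

Now we turn to (ii). The formula for $U(w,w)$ is immediate from the definition. It gives
$$\int_I\re U(x+i\eta,x+i\eta)dx=\int_\R|h(t)|^2\left(\frac1\pi\int_I\frac{\eta\,dx}{(x-\phi(t))^2+\eta^2}\right)dt.$$
By \eqref{boole} and dominated convergence this tends to $\int_T|h|^2$. By (i) we have $|U(x+i\eta,w)-U(x,w)|\le2\pi b^2\eta$ for $x\in\R$ and all $w$, so the shift of the first variable does not affect the limit.

Finally, under the assumption of (iii), formula \eqref{energy} with $z=\zeta$ shows that $m_wg\in PW_\Omega$. Then $v=m_wg$, and $h=(\phi-w)v+(w-\zeta)v=(\phi-\zeta)v$.
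\end{proof}

If $\Omega$ is an interval, then $F_zF_w=Q_\Omega m_zm_wQ_\Omega$ by \eqref{triangular}. So $F_w$ satisfies the resolvent identity and $U$ does not depend on $w$. In this case (ii) and \eqref{quad eq} already give another proof of Theorem \ref{AS thm}. For general $\Omega$ we have to control the dependence on $w$.

\section{Proof of Theorem \ref{main}}

Let $k\le k_0$, let $h\in PW_\Omega$ be a unit vector with $\int_T|h|^2=\lambda_1(T,\Omega)$, and let $U$ be given by Proposition \ref{construction}.

We start with the inequality. Put $V(z,w)=U(z,w)-U(z,i)$. For fixed $x\in\R$ the function $w\mapsto U(x,w)$ is holomorphic with non-negative real part. So the Schwarz lemma gives
$$|V(x,w)|\le C(w)\re U(x,i)=C(w)u_i(x),$$
where $C(w)$ is locally bounded in $\Cm_+$ and does not depend on $x$. Thus $V(\cdot,w)\in L^1(\R)$, and its spectrum lies in $[0,b]$. Lemma \ref{interpolation} applied to $e^{-ikx}V(x,w)$ yields
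\begin{equation}\label{expansion}
V(x,w)=\sum_{\zeta\in Z}V(\zeta,w)L_\zeta(x).
\end{equation}
We have $\sum u_i(\zeta)<\infty$ by the Plancherel--P\'olya inequality, so for fixed $\eta>0$ the series converges uniformly for $x\in I$, $w=x+i\eta$. We integrate it over $I$ and use $\int_IL_\zeta=-\rho_\zeta$ to get
\begin{equation}\label{identity}
\int_I\re U(x,x+i\eta)dx=\int_Iu_i+\sum_{\zeta\in Z}\big(\rho_\zeta u_i(\zeta)-D_\zeta(\eta)\big),
\end{equation}
where
$$D_\zeta(\eta)=-\re\int_IL_\zeta(x)U(\zeta,x+i\eta)dx.$$

By part (i) of Proposition \ref{construction}, the function $U(\zeta,\cdot)$ is bounded in $\Cm_+$. Let $v_\zeta\ge0$ be the boundary function of its real part. For some real $\gamma$ we have
$$U(\zeta,w)=i\gamma+\frac i\pi\int_\R\left(\frac1{w-y}+\frac y{1+y^2}\right)v_\zeta(y)dy.$$
Since $\int_IL_\zeta$ is real, the terms $i\gamma$ and $\frac i\pi\frac y{1+y^2}$ do not contribute to $D_\zeta(\eta)$. Hence, by Lemma \ref{positivity},
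\begin{equation}\label{deficit}
D_\zeta(\eta)=\frac1\pi\int_\R\im K_\zeta(y-i\eta)\,v_\zeta(y)dy\ge0.
\end{equation}
Combining \eqref{identity}, \eqref{deficit} and \eqref{quad eq}, we arrive at
\begin{equation}\label{final}
\int_I\re U(x,x+i\eta)dx\le\lambda-\sum_{\zeta\in Z}D_\zeta(\eta)\le\lambda.
\end{equation}
As $\eta\to0$, the left-hand side tends to $\lambda_1(T,\Omega)$. So $\lambda_1(T,\Omega)\le\lambda$, as required.

\medskip

Now assume that $\lambda_1(T,\Omega)=\lambda$. By symmetry it is enough to show that $T$ is an interval. From \eqref{final} we see that $D_\zeta(\eta)\to0$ for each $\zeta\in Z$. By \eqref{deficit}, Fatou's lemma and the strict inequality in Lemma \ref{positivity}, $v_\zeta=0$ almost everywhere. So $U(\zeta,\cdot)$ is a purely imaginary constant. This has two consequences. First,
\begin{equation}\label{division}
\frac h{\phi-\zeta}\in PW_\Omega\qquad\text{for all }\zeta\in Z
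\end{equation}
by part (iii) of Proposition \ref{construction}. Second, $V=0$ by \eqref{expansion}, so $U(z,w)=U(z,i)$. Then $\int_Iu_i=\lambda$, and Lemma \ref{quadrature} gives $u_i=\psi^2/\|\psi\|_2^2$. Comparing the formulas for $U(w,w)$ in parts (i) and (ii), we find that the image of the measure $|h|^2dx$ under $\phi$ is $\psi^2dx/\|\psi\|_2^2$.

It follows that
$$Wg=\theta\cdot(g\circ\phi),\qquad\text{where}\quad \theta=\frac{\|\psi\|_2\,h}{\psi\circ\phi},$$
is an isometry of $L^2(\R)$. By \eqref{division} it maps each $\ell_\zeta$ into $PW_\Omega$, so $W(PW)\subset PW_\Omega$ by Lemma \ref{interpolation}. Let $\{e_n\}$ be an orthonormal basis of $PW$. The reproducing kernels of both $PW$ and $PW_\Omega$ are equal to $b$ on the diagonal. Therefore, almost everywhere,
$$b\,|\theta(x)|^2=\sum_n|We_n(x)|^2\le b.$$
Since $W$ is an isometry and $\phi$ preserves the measure, $|\theta|\le1$ forces $|\theta|=1$ almost everywhere. So the last inequality is an equality, which means that $\{We_n\}$ is an orthonormal basis of $PW_\Omega$. Computing the reproducing kernel in this basis, we get for almost all $(x,y)$
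$$\left|\int_\Omega e^{2\pi i\xi(x-y)}d\xi\right|=\left|\frac{\sin k(\phi(x)-\phi(y))}{\pi(\phi(x)-\phi(y))}\right|.$$

The left-hand side tends to $b$ as $x-y\to0$, and the right-hand side is close to $b$ only when $\phi(x)-\phi(y)$ is small. So for every $\eps>0$ we have $|\phi(x)-\phi(y)|<\eps$ for almost all sufficiently close $x,y$. Thus $\phi$ coincides almost everywhere on $\R$ with a continuous real function. The bounded analytic function $\frac{\phi-i}{\phi+i}$ is then continuous up to $\R$ and different from $1$ there. By the reflection principle $\phi$ is entire. An entire function which is real on $\R$ and maps $\Cm_+$ into itself is affine, so $T$ is an interval by \eqref{boole}. \qed

\section{Proof of Lemma \ref{positivity}}

Throughout this section $0<k\le k_0=\frac{3\pi}4$, so that $k^2\le k_0^2<5.56$ and $\chi\le k^2/3<2$. Define
$$E(z)=\int_I\frac{\psi(x)e^{ikx}}{z-x}dx,\qquad \Phi(z)=e^{-ikz}E(z),$$
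with limits from below on $I$. Lemma \ref{quadrature} gives $\rho_\zeta=\Phi(\zeta)/\psi'(\zeta)$, so $\Phi(\zeta)$ is real and non-zero. By partial fractions,
\begin{equation}\label{K formula}
K_\zeta(z)=\frac{\rho_\zeta}{\zeta-z}\left(\frac{E(z)}{E(\zeta)}-1\right).
\end{equation}
Thus we have to compare the arguments of $E$ at different points. Since $E(-\bar z)=-\overline{E(z)}$, it is enough to consider $\zeta>1$. Put
$$d=\min\left(k,\tfrac23\right).$$
After an estimate for $\psi$, we will show that $0<\arg E(\zeta)\le d$ and that $d<\arg E(y)<\pi-d$ on $I$.

\subsection*{Step 1: decay of $\psi$} We claim that
\begin{equation}\label{decay}
\chi\ge\frac{k^2}4\qquad\text{and}\qquad \frac{\psi(x)}{(1-k^2x^2/32)^4}\ \text{ is decreasing on }[0,1].
\end{equation}
Let $\beta=\chi/8$ and $g(x)=(1-\beta x^2)^4$. A direct computation using \eqref{ode} gives
$$\big((1-x^2)(\psi g'-g\psi')\big)'=x^2\psi g\left(\frac{A-Bx^2}{(1-\beta x^2)^2}-k^2\right),$$
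where $A=\chi^2+3\chi(1-\beta)$ and $B=\chi^2+\chi\beta(1-\beta)$. We have $2\beta A-B=\chi^2\left(\frac{11}{64}\chi-\frac38\right)<0$, so the last bracket is strictly decreasing on $[0,1]$. The function $(1-x^2)(\psi g'-g\psi')$ vanishes at $0$ and at $1$. So the bracket changes sign, and this function is positive on $(0,1)$. The first of these facts gives $k^2<A=3\chi+\frac58\chi^2$, which implies $\chi\ge k^2/4$ because $k^2<6.4$. The second one gives
$$-\frac{\psi'(x)}{\psi(x)}>\frac{\chi x}{1-\chi x^2/8}\ge\frac{8k^2x}{32-k^2x^2},\qquad 0<x<1,$$
which proves \eqref{decay}.

In particular $\psi$ is decreasing on $[0,1]$, so $\int_Ix^2\psi\le\mu/3$. The second formula in \eqref{integral eq} now shows that for real $y$
\begin{equation}\label{lower psi}
\psi(y)\ge1-\frac{k^2y^2}6.
\end{equation}
Integrating the same formula by parts, we also see that $\psi(y)>0$ for $0\le ky\le\pi$.

\subsection*{Step 2: the argument of $E$ at the zeros} For $y>1$ the substitution $s=kx$ gives
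$$E(y)=2\int_0^kr(s)\,(ky\cos s+is\sin s)\,ds,\qquad r(s)=\frac{\psi(s/k)}{k^2y^2-s^2}.$$
So $\im E(y)>0$, and we can take $\delta(y)=\arg E(y)\in(0,\pi)$. If $k\le\frac23$, then $\delta(y)\le k$ directly from the definition of $E$.

Suppose that $ky\ge\pi+\frac23$. Then $3k^2y^2-32>11.5>2k_0^2$, which means that $\frac{(1-s^2/32)^3}{k^2y^2-s^2}$ is decreasing on $[0,k_0]$. By \eqref{decay}, the function $\frac{r(s)}{1-s^2/32}$ is positive and decreasing on $[0,k]$. Next,
\begin{align*}
\sqrt2\int_0^{k_0}\Big(1-\frac{s^2}{32}\Big)s\sin s\,ds&=1+k_0-\frac{k_0^3+3k_0^2-6k_0-6}{32}<3.057,\\
\sqrt2\int_0^{k_0}\Big(1-\frac{s^2}{32}\Big)\cos s\,ds&=1+\frac{2+2k_0-k_0^2}{32}>1.036.
\end{align*}
The function $s\sin s-2.96\cos s$ changes sign once on $[0,k_0]$, from minus to plus, and $3.057<2.96\cdot1.036$. Hence
$$\int_0^a\Big(1-\frac{s^2}{32}\Big)(s\sin s-2.96\cos s)\,ds\le0\qquad\text{for all }a\in[0,k_0].$$
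Integrating by parts against $\frac{r(s)}{1-s^2/32}$, we get $\int_0^kr(s)s\sin s\,ds\le2.96\int_0^kr(s)\cos s\,ds$. So $\delta(y)<\frac\pi2$ and
$$\tan\delta(y)\le\frac{2.96}{\pi+2/3}<0.78<\tan\frac23.$$

Now let $\zeta>1$ be a zero of $\psi$. By Step 1, $k\zeta>\pi$. If $k\zeta\ge\pi+\frac23$, we have just shown that $\delta(\zeta)<\frac23$. Otherwise we use that $\Phi(\zeta)$ is real, that is $k\zeta-\delta(\zeta)\in\pi\Z$, and conclude that $\delta(\zeta)=k\zeta-\pi<\frac23$. In all cases
\begin{equation}\label{at zeros}
0<\delta(\zeta)\le d.
\end{equation}

\subsection*{Step 3: a formula for the argument of $E$ on $I$} For $\im z<0$ we write $\frac1{z-x}=i\int_0^\infty e^{-i\tau(z-x)}d\tau$ and use \eqref{integral eq} to get
$$\Phi(z)=ik\mu\int_1^\infty\psi(t)e^{-iktz}dt.$$
The operator $\frac d{dz}(1-z^2)\frac d{dz}-k^2z^2$ acts on $e^{-iktz}$ in the same way as its copy in the variable $t$. Integrating by parts, with no boundary terms since $1-t^2$ vanishes at $t=1$, we see that $\Phi$ satisfies \eqref{ode}. The function $\Phi$ continues analytically through $I$. By the Sokhotski--Plemelj formula and \eqref{integral eq}, on $I$ we have $\im\Phi=\pi(1-\lambda)\psi$, while $\re\Phi$ is an odd solution of \eqref{ode}. So for some real $\kappa$
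\begin{equation}\label{on I}
E(y)=\pi(1-\lambda)\psi(y)\,e^{iky}\big(\kappa\Lambda(y)+i\big),\qquad \Lambda(y)=\int_0^y\frac{dx}{(1-x^2)\psi(x)^2},\qquad y\in I.
\end{equation}

To estimate $\kappa$, consider $v(t)=-i\sqrt{1+t^2}\,\Phi(-it)$ for $t\ge0$. This function is real and decays exponentially, $v(0)>0$, and $v'(0)=-\kappa v(0)$ by \eqref{on I}. Equation \eqref{ode} becomes $v''=\Pi v$, where
$$\Pi(t)=k^2-(k^2-\chi)\sigma+\sigma^2,\qquad \sigma=\frac1{1+t^2}\in(0,1].$$
By convexity in $\sigma$, we have $\Pi\le\max(k^2,1+k^2/3)$. By \eqref{decay},
$$\Pi\ge k^2\left(1-\frac34\sigma+\frac{\sigma^2}{k_0^2}\right)\ge k^2\left(\frac14+\frac1{k_0^2}\right)>\left(1.54\,\frac k{k_0}\right)^2.$$
In particular $v^2$ is convex and tends to $0$, so $v$ has no zeros and is positive. For every $a>0$ integration by parts gives
$$(\kappa-a)v(0)=\int_0^\infty(\Pi(t)-a^2)v(t)e^{-at}dt.$$
Therefore
\begin{equation}\label{kappa}
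1.54\,\frac k{k_0}\le\kappa\le\max\left(k,\sqrt{1+k^2/3}\right).
\end{equation}

\subsection*{Step 4: bounds for the argument of $E$ on $I$} Let $0\le y<1$. By \eqref{on I}, the argument of $E(y)$ is $ky+\omega(y)$, where $\omega(y)=\arccot(\kappa\Lambda(y))\in(0,\frac\pi2]$. We will show that
\begin{equation}\label{phase}
d<ky+\omega(y)<\pi-\frac23.
\end{equation}

The lower bound is clear if $ky\ge d$, so let $ky<d$. Then $0<d-ky\le\frac23(1-y)$, and by the convexity of the tangent $\tan(d-ky)<0.79(1-y)$. By \eqref{lower psi} we have $\psi\ge\frac{25}{27}$ on $[0,y]$, so $\Lambda(y)\le\left(\frac{27}{25}\right)^2\frac y{1-y}$. Finally, $\kappa y\le\sqrt{1+4/27}<1.072$ by \eqref{kappa}. Altogether,
$$\cot\omega(y)\,\tan(d-ky)\le1.072\cdot\left(\frac{27}{25}\right)^2\cdot0.79<1,$$
that is $\omega(y)>d-ky$.

For the upper bound put $t=ky/k_0\in[0,1)$. By \eqref{decay}, $\psi(x)\le(1-k^2x^2/32)^4$ on $[0,1]$. Rescaling the integral which defines $\Lambda$ and using $k\le k_0$ and \eqref{kappa}, we get
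$$\kappa\Lambda(y)\ge1.54\int_0^t\frac{dx}{(1-x^2)(1-k_0^2x^2/32)^8}.$$
The binomial series gives $(1-k_0^2x^2/32)^{-8}\ge1+1.38x^2+1.08x^4+0.62x^6$. Hence $\kappa\Lambda(y)\ge M(t)$, where $M$ is the increasing function
$$M(t)=1.54\left(4.08\artanh t-3.08\,t-\frac{1.7}3t^3-0.124\,t^5\right).$$
So for $t_j\le t\le t_{j+1}$ we have $ky+\omega(y)\le N_j:=k_0t_{j+1}+\arccot M(t_j)$. We use the following partition of $[0,1]$, whose last point is $t_8=1$.
$$
\begin{array}{c|cccccccc}
t_j&0&0.38&0.62&0.78&0.87&0.93&0.96&0.98\\ \hline
M(t_j)\ge&0&0.66&1.38&2.39&3.57&5.17&6.74&8.79\\
N_j\le&2.467&2.449&2.465&2.447&2.465&2.454&2.457&2.470
\end{array}
$$
Since $\pi-\frac23>2.474$, this proves \eqref{phase}. By the symmetry $E(-y)=-\overline{E(y)}$, we conclude that $d<\arg E(y)<\pi-d$ for all $y\in I$.

\subsection*{Step 5: conclusion} Fix a zero $\zeta>1$ and write $\delta=\delta(\zeta)$. By \eqref{K formula}, for real $y\ne\pm1,\zeta$
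$$\im K_\zeta(y)=\frac{\rho_\zeta}{|E(\zeta)|}\cdot\frac{\im\big(e^{-i\delta}E(y)\big)}{\zeta-y}.$$
For $y\in I$ this is positive by \eqref{at zeros} and Step 4.

For $|y|>1$ consider the measure $d\nu(x)=\frac{\psi(x)\sin(kx-\delta)}{\zeta-x}dx$ on $I$. Its total mass is $\im(e^{-i\delta}E(\zeta))=0$. Since $k+\delta\le\frac{3\pi}4+\frac23<\pi$, its density is negative to the left of $x_0=\delta/k$ and positive to the right of it. The function $x\mapsto\frac1{y-x}$ is strictly increasing on $I$, so
$$\frac{\im\big(e^{-i\delta}E(y)\big)}{\zeta-y}=\frac1{\zeta-y}\int_I\frac{\zeta-x}{y-x}d\nu(x)=\int_I\left(\frac1{y-x}-\frac1{y-x_0}\right)d\nu(x)>0.$$
The last expression is continuous at $y=\zeta$, so this point is covered as well.

We have shown that $\im K_\zeta>0$ on $\R\setminus\{-1,1\}$. The function $K_\zeta$ tends to $0$ at infinity and grows at most logarithmically at $\pm1$. So $\im K_\zeta\ge0$ in the lower half-plane by the Phragm\'en--Lindel\"of principle. \qed

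\medskip

Let us also justify the claim from the introduction that the lemma fails for $2<c<4$, that is for $\pi<k<2\pi$. Formula \eqref{K formula} holds for all $k$. We have $E(y)\sim\psi(1)e^{ik}\log\frac1{y-1}$ as $y\to1+$, while $E(\zeta)\sim\mu\psi(1)/\zeta$ as $\zeta\to+\infty$. Since $\sin k<0$, it follows that $\im K_\zeta(y)<0$ when $\zeta$ is large and $y>1$ is close to $1$.

\end{document}
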